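\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{definition}
\newtheorem*{introthm}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\res}{{\upharpoonright}}

\begin{document}

\title{Left absorption in products of arbitrary orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the classes $\{A: AX\cong X\}$, where $X$ is a linear order of any cardinality, answering a question of Ervin and Gu. For orders of countable cofinality and coinitiality, three closure rules suffice. In general a global condition is needed as well, and we show that further rules of the same kind cannot replace it. We also determine when absorbing one order forces the absorption of another, and show that there are exactly thirty possibilities for the class of countable orders absorbed by a nonempty order.
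\end{abstract}

\maketitle

\section{Introduction}

A nonempty linear order $X$ \emph{absorbs} an order $A$ if the lexicographic product $AX$ is isomorphic to $X$. The order types absorbed by $X$ form its \emph{absorption spectrum} $\sA_X$. The purpose of this paper is to find all absorption spectra, with no restriction on the size of $X$.

Morel \cite{Morel} showed that $X$ can be cancelled on the right in products exactly when $\sA_X=\{1\}$. For a fixed $A$, Ervin \cite[Theorem 3.5]{Ervin} described the orders absorbing $A$: they are obtained from $A^\omega$ by replacing each sequence with an order that depends only on its tail-equivalence class. This description does not say what else such an order absorbs. Ervin and Gu \cite{EG} settled that question for countable $X$, where they found eight spectra besides $\{1\}$. Their proof rests on the uniqueness of countable dense orders. For general $X$ they listed three closure properties of $\sA_X$, and asked whether the list can be extended to a characterization \cite[Problem 2]{EG}. Ervin's notes \cite[\#4, \#5]{Notes} also study spectra, and show that the finite orders form one.

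Call a class $\sA$ of nonempty order types \emph{stable} if it satisfies the following rules. Here $A(I_a)$ is the result of replacing each $a\in A$ by $I_a$, and $P,Q$ may be empty.
\begin{itemize}
\item[(S1)] $1\in\sA$.
\item[(S2)] If every $I_a$ is in $\sA$, then $A\in\sA$ if and only if $A(I_a)\in\sA$.
\item[(S3)] $P+1+Q\in\sA$ if and only if $P+1\in\sA$ and $1+Q\in\sA$.
\end{itemize}
These are the properties from \cite[Proposition 4]{EG}, except that (S2) appears there only in the forward direction. The rules also make sense for \emph{words}, which are linear orders in which some points are colored and are never replaced. Write $\gen U$ for the least stable class containing the word $U$. We will use words satisfying a mild condition on their ends, called admissibility. It is defined in Section 2, and holds for every nonempty uncolored order.

\begin{introthm}
Let $\sA$ be a class of nonempty order types.
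\begin{itemize}
\item[1.] $\sA$ is a spectrum if and only if it consists of the uncolored members of $\gen U$ for some admissible word $U$.
\item[2.] $\sA$ is the spectrum of an order of countable cofinality and coinitiality if and only if it is a stable set whose members have countable cofinality and coinitiality.
\end{itemize}
\end{introthm}

The two parts are Theorems \ref{main} and \ref{ends} below. It follows that the three rules are complete: for arbitrary nonempty orders $A$ and $B$, every order absorbing $A$ absorbs $B$ if and only if $B\in\gen A$. In Theorem \ref{thirty} we list the classes that occur as the countable part of a spectrum. There are thirty, including the nine from \cite{EG}.

One would like to replace the auxiliary word in part 1 by further rules like (S1)--(S3). This is impossible. In Theorem \ref{chain} we construct, for arbitrarily large $\kappa$, a chain of spectra of length $\kappa^+$, consisting of orders of size at most $\kappa$, whose union lies in no spectrum. All of our results are theorems of ZFC. They classify the spectra, and not the uncountable orders $X$ themselves up to isomorphism.

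\section{Preliminaries}

We identify orders with their types. An \emph{interval} is a convex subset, and $A^*$ is the reverse of $A$. An order with a right endpoint counts as having countable cofinality, and similarly on the left.

A \emph{word} is a linear order some of whose points are colored by ordinals. The colored points are its \emph{constants} and the others are its \emph{variables}. Isomorphisms must preserve variables and colors. Thus an \emph{order} is a word without constants. A \emph{colored order} is a word without variables. The word $1$ is a single variable, and $+$ denotes the ordered sum.

Given a word $I_v$ for each variable $v$ of $V$, the \emph{replacement} $V(I_v)$ is obtained by substituting $I_v$ for $v$ and keeping the constants. If every $I_v$ equals $Y$, we write $VY$. For orders this is the lexicographic product.

With these conventions, (S1)--(S3) define stability for classes of words. For a set $\mathscr S$ of words, each containing a variable, let $\gen{\mathscr S}$ be the least stable class containing $\mathscr S$. It exists and is a set. Indeed, for infinite $\kappa$, the words of size at most $\kappa$ that contain a variable and use only colors below $\kappa$ form a stable set.

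A word is \emph{closed} if it has both endpoints and these are variables. A nonempty word is \emph{admissible} if
\begin{itemize}
\item[i.)] its variables are cofinal or coinitial in it, and
\item[ii.)] its least variable, if there is one, is its left endpoint, and its greatest variable, if there is one, is its right endpoint.
\end{itemize}

Lindenbaum's theorem says that if $X$ is isomorphic to an initial segment of $Y$ and $Y$ to a final segment of $X$, then $X\cong Y$; see \cite[Section 2.3]{Ervin}. The isomorphism is the Schroeder--Bernstein bijection built from the two given maps, so the theorem holds for colored orders too \cite[\#13]{Notes}. It gives the forward direction of
\begin{equation}\label{L}
P+Y+Q\cong Y\quad\Longleftrightarrow\quad P+Y\cong Y\ \text{ and }\ Y+Q\cong Y,
\end{equation}
and the backward direction is immediate.

\begin{lem}\label{sound}
For every nonempty colored order $Y$, the set $\sW_Y$ of words $V$ with $VY\cong Y$ is stable. In particular, every spectrum is stable.
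\end{lem}

\begin{proof}
We argue as in \cite{EG}. Rule (S1) is clear, and (S3) follows from \eqref{L}. If each $I_v$ is in $\sW_Y$, then $V(I_v)Y\cong V(I_vY)\cong VY$, which gives (S2).
\end{proof}

\begin{lem}\label{code}
For every nonempty colored order $Y$ there is an order $X$ whose spectrum consists of the orders in $\sW_Y$. If $Y$ has countable cofinality and coinitiality, so does $X$.
\end{lem}

\begin{proof}
For a colored order $Z$, form $\widehat Z$ by replacing each point of color $\alpha$ with $\Q+3+\alpha(\Q+2)+\Q$. The points of $Z$ correspond to the maximal finite intervals of size $3$ in $\widehat Z$. The color of a point is the order type of the set of maximal finite intervals of size $2$ lying after its triple and before all later triples. So $\widehat Z$ determines $Z$ up to isomorphism. Since $\widehat{AY}\cong A\widehat Y$, we may take $X=\widehat Y$.
\end{proof}

Fix a stable class $\sW$. A word is \emph{local} if all of its closed intervals belong to $\sW$. By (S3), every interval of a member of $\sW$ is local. We say that closed words have \emph{shape} $1$, and that words of the forms
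\[
\sum_{n\in\omega}(1+P_n),\qquad \sum_{n\in\omega^*}(P_n+1),\qquad \sum_{n\in\Z}(1+P_n)
\]
have shapes $\omega$, $\omega^*$ and $\Z$, respectively. A nonempty order of countable cofinality and coinitiality always has a shape, determined by which endpoints it has.

\begin{lem}\label{exchange}
Suppose $V'$ is obtained from $V$ by exchanging each member of a family of disjoint local intervals for a local word of the same shape. Then $V\in\sW$ if and only if $V'\in\sW$.
\end{lem}

\begin{proof}
By (S1) and (S2), it is enough to show that local words $P,Q$ of the same shape have a common replacement by members of $\sW$. If they are closed, replace the last point of $P$ by $Q$, and the first point of $Q$ by $P$.

Suppose $P=\sum(1+P_n)$ and $Q=\sum(1+Q_n)$, with both sums over $\omega$ or both over $\Z$. In $P$, replace the variable following $P_n$ by $1+Q_n+1$. In $Q$, replace the variable preceding $Q_n$ by $1+P_n+1$. Either way we get $\sum(1+P_n+1+Q_n)$. Shape $\omega^*$ is symmetric.
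\end{proof}

\section{Examples}

The class $\gen 2$ consists of the nonempty finite orders. The class $\gen\Q$ consists of all nonempty countable orders, because $A\Q\cong\Q$ for each such $A$ and (S2) can be applied backward.

The backward direction of (S2) does not follow from the other rules. Consider the countable closed orders in which every interval with at least two points contains two consecutive points. This class satisfies (S1), (S3) and the forward direction of (S2). It contains $2$ and $(1+\Q+1)2$, but not $1+\Q+1$.

Stability alone does not make a set a spectrum. The nonzero ordinals below $\omega_2$ form a stable set. But as noted in \cite{EG}, no order absorbs both $\omega$ and $\omega_1$, since it would have two different cofinalities.

\section{Characterizing the absorption spectra}

\subsection{An order with a prescribed spectrum}

Most of the work lies in the following proposition.

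\begin{prop}\label{realize}
Let $U$ be an admissible word, let $\sC$ be a set of closed words, and let $\sW=\gen{\{U\}\cup\sC}$. There are an admissible word $T$ and a nonempty colored order $Y$ such that $\sW$, $\gen T$ and $\sW_Y$ contain the same orders.
\end{prop}

Fix a variable $a$ of $U$. Let $Z_0=U^{\le a}$, enumerate $\sC$ as $\{Z_i:0<i<\lambda\}$ for an ordinal $\lambda\ge1$, and let $Z_\lambda=U^{\ge a}$. Put
\[
T=Z_0+\sum_{0<i\le\lambda}(m_i+Z_i),
\]
where the $m_i$ are constants of a new color. We call the intervals $Z_i$ the \emph{zones} of $T$. Each zone is in $\sW$. The word $T$ is admissible and has at least two variables, and (S3) gives $\sW\subseteq\gen T$.

To define $Y$ we adapt the tail-equivalence construction of \cite[Section 3]{Ervin}. A \emph{branch} is an $\omega$-sequence of variables of $T$. Two branches are \emph{tail-equivalent} if they become equal after deleting finite initial segments, possibly of different lengths. Let $Y$ consist of all branches, together with all finite sequences from $T$ in which the last entry, and only that entry, is a constant. Order $Y$ lexicographically. Give each finite sequence the color of its last entry, and give each tail-equivalence class its own new color. Then $TY\cong Y$, so
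\[
\sW\subseteq\gen T\subseteq\sW_Y.
\]
We have to show that every order in $\sW_Y$ is in $\sW$.

A \emph{copy} is an interval of $Y$ isomorphic to $Y$. For a finite sequence $s$ of variables, the set $[s]$ of points extending $s$ is a copy, which we call a \emph{cylinder}. It is divided into \emph{parts} indexed by $T$. A constant indexes a single point, and a variable $t$ indexes the \emph{child} $[st]$.

\begin{lem}\label{meet}
If a branch $u$ lies in a copy $J$, then $[u\res n]\subseteq J$ for some $n$. If two copies meet, their intersection is a copy.
\end{lem}

\begin{proof}
The cylinders $[u\res n]$ decrease to $\{u\}$. So if $u$ is not the left endpoint of $J$, they eventually contain nothing to the left of $J$. If $u$ is the left endpoint, then $Y$ begins with a branch. That branch must be $(t,t,\ldots)$, where $t$ is the left endpoint of $T$. Since $u$ has the same color, it is eventually equal to $t$, and so it is the left endpoint of $[u\res n]$ for all large $n$. The right side is symmetric.

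Suppose two copies meet and neither contains the other. Their intersection is an initial segment of one and a final segment of the other. By admissibility, branches are cofinal or coinitial in $Y$. So the intersection contains a branch, hence a cylinder, and has the form $P+Y+Q$. Applying \eqref{L} to the two copies gives $P+Y\cong Y$ and $Y+Q\cong Y$. Thus $P+Y+Q\cong Y$.
\end{proof}

If $K$ is a copy inside a cylinder $C$, let $w(C,K)$ be the interval of $T$ indexing the parts of $C$ that meet $K$. It contains a variable, since $K$ contains a branch. By Lemma \ref{meet} we have $w(C,K)Y\cong K$, so $w(C,K)\in\sW_Y$. A variable $v$ splits $w(C,K)$ into two \emph{halves}, consisting of the points $\le v$ and the points $\ge v$. By (S3), the corresponding initial and final segments of $K$ are copies.

\begin{lem}\label{key}
If $H$ is an interval of a zone and $HY\cong Y$, then $H\in\sW$.
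\end{lem}

\begin{proof}
Let $J$ be the union of the parts of $Y$ indexed by $H$, and let $f:Y\to J$ be an isomorphism. Call the cylinders of $Y$ \emph{old} and their images under $f$ \emph{new}. Parts, children and the notation $w(C,K)$ are carried over to new cylinders by $f$. A branch $z\in J$ has an old address $z$ and a new address $f^{-1}(z)$, and these are tail-equivalent because $f$ preserves colors. Assuming $H\notin\sW$, we will find a branch for which this fails.

A \emph{conflict} is a triple $(C,C',K)$ with the following properties.
\begin{itemize}
\item $C$ and $C'$ are cylinders, one old and one new, and $K\subseteq C\cap C'$ is a copy.
\item $w(C,K)$ lies within a zone and is not in $\sW$.
\item Either $K$ is final in $C'$ and $w(C,K)$ begins with a variable, or $K$ is initial in $C'$ and $w(C,K)$ ends with a variable.
\end{itemize}
Split $H=w(Y,J)$ at a variable. By (S3) one half is not in $\sW$, so there is a conflict with $C=Y$ and $C'=J$.

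\medskip
\noindent\emph{Claim.} Let $(C,C',K)$ be a conflict and $F$ a finite set of variables. There is a conflict $(C'',E,K')$ in which $C''$ is one of $C,C'$, and $E$ is a child of the other with index outside $F$. Moreover $E\subseteq K$, and every child of $C''$ that meets $K'$ is contained in $K$.
\medskip

By symmetry, assume that $K$ is final in $C'$ and that $G=w(C,K)$ begins with a variable. Closed intervals of zones are in $\sW$, so $G$ does not end with a variable.

We first show that neither $T$ nor $G$ has a greatest variable. If $T$ had one, it would be the right endpoint of $T$. Then $Y$, and hence $K$, would end with a branch, and $G$ would end with a variable. So $T$ has none. Let $R$ be the possibly empty segment of $T$ above all its variables. This is also the segment of $U$ above all its variables, and the segment of $Y$ above all its branches. Suppose $G=G_0+1+G_1$, where $G_1$ has no variables. From $GY\cong Y$ we get $R+G_1\cong R$, and hence $U+G_1\cong U$. By (S2), $1+G_1\in\sW$. Since $G_0+1$ is closed, (S3) gives $G\in\sW$, a contradiction.

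Consequently, every child of $C$ or $C'$ that meets $K$ has a branch of $K$ to its right. In particular, each of $C,C'$ has at most one child that meets $K$ without being contained in it. Choose a branch $y\in K$ so far to the right that
\begin{itemize}
\item every child of $C$ or $C'$ that meets $K$ at or after $y$ is contained in $K$ and has index outside $F$, and
\item the child of $C'$ containing $y$ has index in $Z_\lambda$.
\end{itemize}
The two children containing $y$ intersect in a copy. Let $M$ be the final segment of $K$ beginning with this intersection. It is a copy by \eqref{L}. The words $P=w(C,M)$ and $Q=w(C',M)$ begin with variables, and are final segments of $G$ and $Z_\lambda$ respectively. By (S3), $P\notin\sW$ and $Q\in\sW$.

Partition $M$ into the nonempty intersections of a part of $C$ with a part of $C'$. Each piece is either an intersection of two children or a single constant. Condensing the pieces of the first kind to variables gives a word $D$. We obtain $D$ from $P$ by replacing the index of each child $E$ of $C$ with $w(C',E\cap M)$. We also obtain it from $Q$ by replacing the index of each child $E$ of $C'$ with $w(C,E\cap M)$. By (S2), one of these replacing words is not in $\sW$. Write it as $w(C'',E\cap M)$. It is an interval of $P$ or $Q$, so it lies within a zone.

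Split this word at a variable, choose a half that is not in $\sW$, and let $K'$ be the corresponding segment of $E\cap M$. If we chose the right half, then $K'$ is final in $E$, because $E\subseteq K$ and $M$ is final in $K$. If we chose the left half, then this half is not closed, so it does not begin with a variable. But $D$ does begin with a variable. Thus $E$ is not the first child of its parent to meet $M$, so $E\subseteq M$ and $K'$ is initial in $E$. This proves the claim.

Now apply the claim $\omega$ times, starting from our first conflict, and always taking $F$ to be the set of indices used so far. We get decreasing copies $K_n$, and at step $n$ either the old or the new cylinder is replaced by a child $E$ with $K_{n+1}\subseteq E\subseteq K_n$. Cylinders of at least one kind are replaced infinitely often. They shrink to a branch $z\in J$, and $\bigcap_nK_n=\{z\}$.

Suppose the cylinder of the other kind is eventually fixed. Its child containing $z$ meets every $K_n$, and so by the claim is contained in every $K_n$. This is impossible, as cylinders are infinite. So both kinds are replaced infinitely often, and the indices we chose spell out the two addresses of $z$. No index was used twice, so these addresses are not tail-equivalent. This is the desired contradiction.
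\end{proof}

\begin{proof}[Proof of Proposition \ref{realize}]
Let $A$ be an order with $AY\cong Y$, and let $\{J_b:b\in A\}$ be the corresponding partition of $Y$ into copies. For a cylinder $C$, put $A_C=\{b:J_b\cap C\ne\emptyset\}$. We claim that if $A_E\in\sW$ for every child $E$ of $C$, then $A_C\in\sW$.

For $b\in A_C$ let $T_b=w(C,J_b\cap C)$, and for $i\le\lambda$ let $B_i=\{b\in A_C:T_b\cap Z_i\neq\emptyset\}$. A zone ends in a variable on each side on which $T$ continues past it. So for $b\in B_i$, the word $T_b\cap Z_i$ is obtained by cutting $T_b\in\sW_Y$ at variables. It is in $\sW_Y$ by (S3), and hence in $\sW$ by Lemma \ref{key}. Replacing each $b\in B_i$ by $T_b\cap Z_i$ gives the same word as replacing each variable of $Z_i$ by $A_E$, where $E$ is the child it indexes. Since $Z_i\in\sW$, two applications of (S2) give $B_i\in\sW$.

For $0<i\le\lambda$, let $b_i$ be the unique $b$ with $m_i\in T_b$. No endpoint of $Y$ has the color of $m_i$, so $m_i$ is not an endpoint of $T_{b_i}$. It follows that $b_i=\min B_i$, that $b_i=\max B_j$ when $i=j+1$, and that $b_i=b_j$ for some $0<j<i$ when $i$ is a limit. By induction and (S3), $(A_C)^{\le b_i}\in\sW$ for every such $i$. One more application of (S3), with $B_\lambda$, gives $A_C\in\sW$, as claimed.

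If $A\notin\sW$, the claim produces a branch $u$ with $A_{[u\res n]}\notin\sW$ for all $n$. But $u$ lies in some $J_b$, so by Lemma \ref{meet} we have $A_{[u\res n]}\cong1$ for large $n$. Hence $A\in\sW$.
\end{proof}

\subsection{The characterization}

\begin{thm}\label{main}
A class of order types is the spectrum of a nonempty order if and only if it is the class of orders in $\gen U$ for some admissible word $U$.
\end{thm}

\begin{proof}
The backward direction follows from Proposition \ref{realize} and Lemma \ref{code}. For the forward direction, regard $X$ as a colored order with one color, and let $\sC$ be the set of closed words in $\sW_X$. It suffices to find an admissible $U\in\sW_X$ such that $\sW=\gen{\{U\}\cup\sC}$ contains $\sA_X$. For then the orders in $\sW$ are exactly those in $\sA_X$ by Lemma \ref{sound}, and Proposition \ref{realize} supplies a single generator $T$.

If every member of $\sA_X$ is closed, take $U=1$. Otherwise we may assume by symmetry that some member has no right endpoint. Then every nonempty final segment of $X$ contains a convex copy of $X$, and $X$ contains two disjoint such copies. By \eqref{L}, $X\cong X+V+X$ for some possibly empty $V$. Iterating this isomorphism, we see that $X$ has an initial segment $\omega(X+V)$ and a final segment $\omega^*(V+X)$. Hence $X\cong X+V+X$ has an interval isomorphic to $\Z(X+V)$.

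A \emph{string} is an interval of $X$ with a chosen isomorphism to $\Z(X+V)$. Its \emph{cells} are the $\Z$-many displayed copies of $X$. Let $\mathcal F$ be a maximal family of disjoint strings. By maximality, every convex copy of $X$ in $X$ meets a member of $\mathcal F$. Form $U$ by condensing each cell of each member of $\mathcal F$ to a variable. Then $UX\cong X$. The variables of $U$ are cofinal and have no least or greatest element, so $U$ is admissible.

Fix $A\in\sA_X$. Partition $X$ into $A$-many convex copies of itself, and transport $\mathcal F$ into each piece. This gives a second family $\mathcal G$ of disjoint strings, and condensing its cells yields $AU$. Every convex copy $I$ of $X$ in $X$ contains one that lies within a single piece. This is clear if $I$ meets three pieces, and otherwise one of two disjoint copies inside $I$ will do. So $I$ meets a member of $\mathcal G$.

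Join two members of $\mathcal F\cup\mathcal G$ if they intersect. The unions of the connected components of this graph are disjoint intervals. Let $J$ be one of them. Write $J=\bigcup_nJ_n$, where $J_0$ is a string of the component and $J_{n+1}$ is the union of the members of $\mathcal F\cup\mathcal G$ that meet $J_n$. At most one member of each family meets $J_n$ and extends past it on the right. By induction each $J_n$ has cofinality $\omega$, and therefore so does $J$.

To the right of any point of $J$ there is a cell contained in $J$. This cell meets a string from each family, and these strings have cells still further right. So the cells of each family are cofinal in $J$. The same arguments apply on the left. Thus $J$ gives rise to an interval of shape $\Z$ in both $U$ and $AU$.

These intervals are local with respect to $\sW$, since $U,AU\in\sW_X$ and $\sC\subseteq\sW$. Outside the intervals $J$, the two words are identical. Lemma \ref{exchange} gives $AU\in\sW$, and then (S2) gives $A\in\sW$.
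\end{proof}

\begin{cor}
For every nonempty order $A$, the class $\gen A$ is the least spectrum containing $A$. Thus every order that absorbs $A$ absorbs $B$ if and only if $B\in\gen A$. \qed
\end{cor}

\begin{thm}\label{ends}
The spectra of the nonempty orders of countable cofinality and coinitiality are exactly the stable sets whose members are nonempty orders of countable cofinality and coinitiality.
\end{thm}

\begin{proof}
If $AX\cong X$, then $A$ either has a right endpoint or has the cofinality of $X$, and similarly on the left. With Lemma \ref{sound}, this gives one inclusion.

Conversely, let $\sA$ be such a stable set, and let $\sC$ be the set of its closed members. Using (S3), choose $1+Q\in\sA$ without a right endpoint if some member of $\sA$ has none, and otherwise let $Q=\emptyset$. Choose $P+1$ symmetrically, and let $U=P+1+Q$. Then $\sW=\gen{\{U\}\cup\sC}$ is contained in $\sA$. Every $A\in\sA$ is local with respect to $\sW$, and has the same shape as one of $1$, $P+1$, $1+Q$ and $U$. So $\sA=\sW$ by Lemma \ref{exchange}. The colored order $Y$ built for Proposition \ref{realize} has countable cofinality and coinitiality because $U$ does. Now apply Lemma \ref{code}.
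\end{proof}

\subsection{The countable orders absorbed by an arbitrary order}

Let $l$ and $r$ stand for left and right, and let $S$ range over the subsets of $\{l,r\}$. We consider ten \emph{features} that an order $A$ may have.
\begin{itemize}
\item[$e_t$:] $A$ has no endpoint on side $t$, where $t\in\{l,r\}$.
\item[$c_S$:] $A$ has a cut \emph{of type $S$}. That is, $A=I+J$ with $I,J$ nonempty, where $J$ has a left endpoint exactly when $l\in S$, and $I$ has a right endpoint exactly when $r\in S$.
\item[$d_S$:] $A$ has an interval $\Q(J_q)$ in which every $J_q$ is nonempty and has an endpoint on each side in $S$.
\end{itemize}
Similar features, and condensation arguments like the one below, are familiar from the study of logics over countable words; see \cite{CCP,CS}. For a set $\Phi$ of features, let $\mathscr K_\Phi$ be the class of nonempty countable orders all of whose features lie in $\Phi$. Call $\Phi$ \emph{coherent} if
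\begin{itemize}
\item[(F1)] $c_{\{l,r\}}\in\Phi$, and if $d_S\in\Phi$ then $c_{S'},d_{S'}\in\Phi$ for all $S'\subseteq S$;
\item[(F2)] if $e_t\in\Phi$, then adding $t$ to $S$ changes neither whether $c_S\in\Phi$ nor whether $d_S\in\Phi$.
\end{itemize}

\begin{thm}\label{thirty}
For every nonempty order $X$, the countable members of $\sA_X$ form one of thirty distinct classes: $\{1\}$, $\{1,\,1+\Q+1\}$, or $\mathscr K_\Phi$ for one of the $28$ coherent sets $\Phi$. Each of the thirty is the entire spectrum of some order.
\end{thm}

\begin{proof}
The countable members of a spectrum form a stable set, and by Theorem \ref{ends} every stable set $\sA$ of nonempty countable orders is a spectrum. So our task is to list these sets.

Suppose $2\notin\sA$. By (S3), every member other than $1$ is dense. If some member lacked an endpoint, $\sA$ would contain $B=1+\Q$ or $B=\Q+1$, and $2B\cong B$ would give $2\in\sA$. So $\sA$ is $\{1\}$ or $\{1,1+\Q+1\}$. These are the spectra of $1$ and $1+\Q+1$.

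Now suppose $2\in\sA$, so that $\omega$, $\omega^*$ and $\Z$ are local. Let $\Phi$ be the set of features of members of $\sA$. Lemma \ref{exchange} has the following consequences, in which all orders are countable and nonempty.
\begin{itemize}
\item[a.)] If $e_r\in\Phi$ then $\omega\in\sA$, and if $e_l\in\Phi$ then $\omega^*\in\sA$.
\item[b.)] If $c_S\in\Phi$, then $\sA$ contains every closed order $I+J$ in which $I,J$ are local and the cut between them has type $S$.
\item[c.)] If $d_S\in\Phi$, and each $J_q$ is local and has endpoints only on sides in $S$, then $\Q(J_q)$ is an interval of a member of $\sA$.
\end{itemize}
For (a), cut a member with the feature at a point, and exchange the appropriate half. For (b), take a closed interval around a cut of type $S$ in a member, and exchange its two sides. For (c), take an interval $\Q(J'_p)$ witnessing $d_S$ in a member. Write $\Q\cong\Q(N_q)$, where $N_q$ is countable and dense and has endpoints on the same sides as $J_q$. Then exchange each $N_q(J'_p)$ for $J_q$.

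We show $\sA=\mathscr K_\Phi$. Given $A\in\mathscr K_\Phi$, declare two points equivalent if the closed interval between them is in $\sA$. By (S3) this is an equivalence relation whose classes are local intervals. By (b), no two classes are adjacent. Suppose there is more than one. Then $A$ has an interval $\Q(J_q)$ in which the $J_q$ are classes. After shrinking it, we may assume for each side $t$ that the set $D_t$ of $q$ for which $J_q$ has an endpoint on side $t$ is dense or empty. Let $S=\{t:D_t\ne\emptyset\}$.

Enumerate $\Q$, and at each stage cover the first uncovered rational by a bounded interval at positive distance from those already chosen. Give this interval an endpoint in $D_t$ on each side $t\in S$, and irrational ends otherwise. This partitions $\Q$ into $\Q$-many intervals, and grouping the $J_q$ accordingly shows that $A$ has feature $d_S$. By (c), $\Q(J_q)$ is local, although it meets several classes. This contradiction shows that $A$ is local. By (a), (S3) and Lemma \ref{exchange}, $A\in\sA$.

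Next we check that $\Phi$ is coherent. Condition (F1) is clear. For (F2), suppose $e_r\in\Phi$, so that $\omega\in\sA$; the other side is symmetric. Let $r\notin S$. If $B\in\sA$ has $c_{S\cup\{r\}}$ or $d_{S\cup\{r\}}$, then $B\omega\in\sA$ has $c_S$ or $d_S$, respectively. If $c_S\in\Phi$, use (b) with $I=\omega$, and condense $I$ to a point by (S2), to get $c_{S\cup\{r\}}\in\Phi$. If $d_S\in\Phi$, use (c) with every $J_q=\omega$ if $l\in S$, and every $J_q=\Z$ otherwise. Condensing a final copy of $\omega$ in each $J_q$ gives $d_{S\cup\{r\}}\in\Phi$.

Conversely, let $\Phi$ be coherent. Then $\mathscr K_\Phi$ satisfies (S1), and it satisfies (S3) because the features of $P+1+Q$ are those of $P+1$ together with those of $1+Q$. For (S2), let $A'=A(I_a)$ with all $I_a\in\mathscr K_\Phi$. Every cut of $A'$ comes from a cut of $A$ or of some $I_a$. If $\Q(J_q)$ witnesses $d_S$ in $A'$, then either some $I_a$ meets two of the $J_q$, and so has $d_S$ itself, or every $J_q$ comes from an interval of $A$. If $e_t\notin\Phi$, an interval of $A$ has an endpoint on side $t$ exactly when the corresponding interval of $A'$ does. If $e_t\in\Phi$, endpoints on side $t$ are irrelevant by (F2). Hence $A\in\mathscr K_\Phi$ if and only if $A'\in\mathscr K_\Phi$.

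The ten features are witnessed by $\omega^*$, $\omega$, $2$, $\omega+1$, $1+\omega^*$, $\omega+\omega^*$, and the orders $\omega+\Q M+\omega^*$ for $M=1,\omega,\omega^*,\Z$. Each witness has only the further features forced by (F1). So distinct coherent sets give distinct classes.

It remains to count. If $\Phi$ contains neither $e_l$ nor $e_r$, there are six choices for the downward closed family $\{S:d_S\in\Phi\}$. They leave $8,4,2,2,1,1$ choices for the features $c_S$, for a total of $18$. There are $4$ coherent sets containing $e_l$ but not $e_r$, another $4$ containing $e_r$ but not $e_l$, and $2$ containing both.
\end{proof}

\subsection{Closure rules do not suffice}

We use standard facts about clubs in an uncountable regular cardinal $\kappa$, including Solovay's theorem that every stationary subset of $\kappa$ splits into $\kappa$ disjoint stationary sets; see \cite[Chapter 8]{Jech}. The alternating use of clubs at the end of the next proof is in the spirit of the fixed-point argument for $(\omega_1^*+\omega_1)^\omega$ in \cite[Section 6]{Ervin}.

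\begin{thm}\label{chain}
Let $\kappa$ be an infinite regular cardinal with $\kappa^{\aleph_0}=\kappa$. There is an increasing chain of spectra $(\sA_\xi)_{\xi<\kappa^+}$, all of whose members have size at most $\kappa$, such that no spectrum contains $\bigcup_\xi\sA_\xi$.
\end{thm}

\begin{proof}
Fix disjoint stationary sets $S_\alpha\subseteq\kappa$, for $\alpha<\kappa$, consisting of nonzero limit ordinals. Let $M_i$, for $i<\kappa^+$, be distinct unions of these sets. Form $L_i$ from $\kappa$ by replacing the points of $M_i$ with $\omega^*$ and all other points with $\omega_1^*$. For every nonempty $X$, the orders $L_iX$ are pairwise non-isomorphic. Indeed, an isomorphism would match the left ends of the $\alpha$th summands for club many $\alpha$, and the coinitiality of the $\alpha$th summand records whether $\alpha\in M_i$.

Let $B=1+\kappa\kappa^*$. Apart from its left endpoint, it consists of pairs $(\delta,\gamma)$ ordered by increasing $\delta$ and then by decreasing $\gamma$. Given a partial function $h$ from these pairs to $\kappa^+$, define an order $A_h$ as follows. Order lexicographically the $\omega$-sequences from $\operatorname{dom}h$, together with the finite sequences from $B$ whose last entry, and only that entry, is outside $\operatorname{dom}h$. Replace an infinite sequence $u$ by $L_i$ if $h(u_n)=i$ for all large $n$, and delete it if there is no such $i$. Then $|A_h|=\kappa$.

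By diagonalization, choose functions $f_i:\kappa\to\kappa$, for $i<\kappa^+$, any two of which differ at all sufficiently large arguments. For each $\xi<\kappa^+$ fix an injection $j_\xi:\xi\to\kappa$. For $i<\xi$, choose $\beta^\xi_i\in[j_\xi(i),\kappa)$ above which $f_i$ differs everywhere from each $f_k$ with $j_\xi(k)<j_\xi(i)$. The sets
\[
E^\xi_i=\{(\delta,\gamma):\delta>\beta^\xi_i,\ \gamma\in S_{f_i(\delta)}\},\qquad i<\xi,
\]
are then disjoint. Let $h_\xi$ be the function on their union with value $i$ on $E_i^\xi$. Let $\sC$ be the set of all closed orders of size at most $\kappa$, and put $\sA_\xi=\gen{\{A_{h_\xi}\}\cup\sC}$. Its members are orders of size at most $\kappa$, and it is a spectrum by Proposition \ref{realize} and Lemma \ref{code}.

Let $\xi<\zeta$. To see that $\sA_\xi\subseteq\sA_\zeta$, we show $A_{h_\xi}\in\sA_\zeta$. For each $\delta<\kappa$, fewer than $\kappa$ indices $i$ satisfy $\beta_i^\xi<\delta$. So there is a club $D$ such that for $\delta\in D$ and $i<\xi$, if $\beta_i^\xi<\delta$ then $\beta_i^\zeta<\delta$. Let $g$ be the restriction of $h_\xi$ to the pairs whose first coordinate is a limit point of $D$. Then $g\subseteq h_\zeta$. We obtain $A_{h_\zeta}$ from $A_g$ by replacing each finite sequence that ends in $\operatorname{dom}h_\zeta$ with a copy of $A_{h_\zeta}$. By (S2), $A_g\in\sA_\zeta$.

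Consider the intervals $[(\delta,0),(\delta',1)]$ of $B$, for consecutive members $\delta<\delta'$ of $D$, together with $[\min B,(\min D,1)]$. They are disjoint, they miss $\operatorname{dom}g$, they cover the rest of $\operatorname{dom}h_\xi$, and their endpoints lie outside $\operatorname{dom}h_\xi$. For each such interval $I$ and each finite sequence $s$ from $\operatorname{dom}g$, the points arising from sequences that begin with $sb$, for some $b\in I$, form a closed interval in each of $A_g$ and $A_{h_\xi}$. These intervals belong to $\sC$, and condensing all of them to points turns $A_g$ and $A_{h_\xi}$ into the same order. By (S2), $A_{h_\xi}\in\sA_\zeta$.

Suppose now that a nonempty order $X$ absorbs every $A_{h_\xi}$. We work in the complete order of cuts of $X$, including its two ends. For each cut that is the limit of a continuous strictly increasing $\kappa$-sequence of cuts, fix one such sequence. Any other agrees with it on a club. Do the same for decreasing sequences. Let $\Gamma$ be the least set of cuts that contains the right end of $X$ and contains all terms of the sequences fixed for its members. Then $|\Gamma|\le\kappa$. So at most $\kappa^{\aleph_0}=\kappa$ sets are intersections of countably many intervals with both ends in $\Gamma$. We get a contradiction by showing that every $L_iX$ is isomorphic to one of these sets.

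Fix $\xi>i$ and identify $X$ with $A_{h_\xi}X$. Let $X_s$ denote the interval arising from the sequences that begin with $s$. Suppose $s$ is a finite sequence from $E_i^\xi$ and the right end of $X_s$ is in $\Gamma$, as it is when $s$ is empty. The left ends of the intervals $\bigcup_\gamma X_{s(\delta,\gamma)}$, for $\delta<\kappa$, increase continuously to that cut. So for some $\delta>\beta_i^\xi$ this left end $p$ is in $\Gamma$. The right ends of the intervals $X_{s(\delta,\gamma)}$, for $\gamma<\kappa$, decrease continuously to $p$. So for some $\gamma\in S_{f_i(\delta)}$ this right end $q$ is in $\Gamma$. Then $(\delta,\gamma)\in E^\xi_i$, and the interval between $p$ and $q$ contains $X_{s(\delta,\gamma)}$ and is contained in $X_s$.

Repeating this step gives an $\omega$-sequence $u$ from $E_i^\xi$ such that $\bigcap_nX_{u\res n}$ is an intersection of the required kind. By the definition of $A_{h_\xi}$, it is isomorphic to $L_iX$.
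\end{proof}

The theorem applies to $\kappa=(2^\mu)^+$ for every infinite $\mu$. To state its consequence, define a \emph{rule} to be an assertion about a class $\sA$ of the form ``if $\mathscr P\subseteq\sA$, then $\mathscr Q_j\subseteq\sA$ for some $j\in J$.'' Here $\mathscr P$ and the $\mathscr Q_j$ are sets of order types, and $J$ may be empty. Call the rule \emph{small} if $\mathscr P$ is countable or $|\mathscr P|\le|A|$ for some $A\in\mathscr P$. All instances of (S1)--(S3) are small. So is the rule that $\omega$ and $\omega_1$ cannot both be members, and so is any rule requiring two members to have some kind of common refinement in the class.

\begin{cor}
For every cardinal $\mu$ there is a set of nonempty order types that is not a spectrum, but satisfies every rule true of all spectra that is small or has $|\mathscr P|\le\mu$.
\end{cor}

\begin{proof}
Take the union of the chain in Theorem \ref{chain}, with $\kappa\ge\mu$. If the set $\mathscr P$ of such a rule is contained in the union, then $|\mathscr P|\le\kappa$. So $\mathscr P$ is contained in some $\sA_\xi$, and this spectrum contains one of the $\mathscr Q_j$.
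\end{proof}

\section{Open problems}

The orders built in Proposition \ref{realize} have size at least $2^{\aleph_0}$, even when the prescribed spectrum consists of countable orders. By \cite{EG}, twenty-one of the classes in Theorem \ref{thirty} are not spectra of countable orders.

\medskip
\noindent\underline{Problem 1}. Is each of the thirty classes, provably in ZFC, the spectrum of an order of size at most $\aleph_1$?
\medskip

Theorem \ref{chain} applies to $\kappa=\aleph_1$ only under the continuum hypothesis. The next question bears on \cite[Problem 1]{EG}, which asks for a classification of the left-absorbing orders of size $\aleph_1$ under the Proper Forcing Axiom, and which we have not addressed.

\medskip
\noindent\underline{Problem 2}. Under the Proper Forcing Axiom, do small rules characterize the spectra whose members all have size at most $\aleph_1$?

\end{document}
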